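# The Complexity of Alice-Bob-Alice Prediction Markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when optimal play can be computed in a prediction market in which Alice trades, then Bob, then Alice again. Anunrojwong, Chen, Waggoner and Xu gave algorithms that each require one trader to have a bounded number of signals. We remove this requirement. We give a polynomial-time algorithm for piecewise linear scores, an FPTAS for every bounded number of event outcomes, and a PTAS on all instances for the quadratic and spherical rules. Lower bounds show that the approximation schemes are essentially best possible. We also show that an optimal commitment is part of an exact market equilibrium whenever Bob's forecast identifies his signal.

## 1 Introduction

In a scoring-rule market [12], traders take turns revising a public forecast of an event, and each is paid the change in score caused by her revision. A trader who moves once should report her belief. A trader who moves twice faces a harder choice, because what she discloses early changes what others can earn before she returns.

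**The ABA game and earlier work.** The smallest market with this feature has the trading order Alice, Bob, Alice (ABA). Write $\mathcal A,\mathcal B$ for the traders' signal spaces and $\mathcal E$ for the set of outcomes. Conditions under which Alice discloses everything or nothing were found in [5, 10, 6]. Kong and Schoenebeck [15] let Alice commit to a signaling scheme and gave an FPTAS for constant $|\mathcal A|$.

The closest work to ours, and the strongest we know of, is by Anunrojwong, Chen, Waggoner and Xu [1]. They show that a scheme near the optimal commitment is played in an approximate market equilibrium. For an expected score with $k$ linear pieces, they compute the optimal commitment in time $\mathrm{poly}(k^{|\mathcal B|},|\mathcal A|,|\mathcal E|)$. For locally Hölder scores, they give an FPTAS when $|\mathcal A|$ is constant, and another when $|\mathcal B|$ and $|\mathcal E|$ are both constant. They ask for algorithms with fewer assumptions (in particular for bounded $|\mathcal B|$), for hardness results, and for a treatment of longer markets.

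**Our results.** We address all three questions. Let $N$ be the input size and $\epsilon$ the additive error. Let $d\le\min(|\mathcal A|,|\mathcal E|)-1$ be the dimension of the set of forecasts that Alice's information can induce.

| Setting | Algorithm | Lower bound |
|---|---|---|
| $k$ linear pieces | exact, $\mathrm{poly}(k,N)$ | |
| Bounded $d$ | FPTAS, exponent $O(d)$ | exact solution NP-hard for a binary event; exponent nearly optimal |
| Bob has boundedly many signals | FPTAS for log and quadratic rules | no FPTAS for the spherical rule with two signals |
| Quadratic rule, unrestricted | $N^{O(1/\epsilon)}$ | no FPTAS; exponent nearly optimal |
| Spherical rule, unrestricted | $N^{O(1/\epsilon^2)}$ | no FPTAS; exponent nearly optimal |
| Log rule, unrestricted | | NP-hard for every constant error |

The bounds on exponents use a hypothesis on 3SAT stated in Section 6. The other lower bounds use only $\mathrm P\ne\mathrm{NP}$. The second row covers both FPTAS regimes of [1] and needs no Hölder condition.

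For the three named rules, our algorithms for bounded $d$ and for unrestricted instances also compute an approximate perfect Bayesian equilibrium, including Bob's replies off the equilibrium path. We further obtain an FPTAS for two traders and any fixed numbers of rounds and outcomes.

The algorithms rest on one observation. Once Alice's *report* is fixed, Bob's profit is convex in the posterior she induces. So only her report needs to be discretized, and no obedience constraints are needed. This structure is familiar from sequential zero-sum games with incomplete information [22, 2, 14], and discretizing only the nonconvex directions is familiar from quadratic programming [23].

For the log rule, Alice's optimum is the intrinsic information of Maurer and Wolf [16]. Hardness at inverse-polynomial error for some related information measures appears in [4].

## 2 Preliminaries

### 2.1 Signals and scoring rules

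The event $E$ and the signals $A,B$ have a rational prior $\mu$, listed explicitly in $N$ bits. We assume $|\mathcal E|\ge2$ and discard signal values of probability zero. Let $\bar\mu=(\mu_a)_a$ be the law of $A$. Let $p_a$ and $p_{a,b}$ be the conditional laws of $E$. Put $P=\mathrm{conv}\{p_a\}$ and $d=\dim P$.

A scoring rule gives report $r\in\Delta(\mathcal E)$ the score $R(r,e)\in[-\infty,\infty)$ on outcome $e$. Write $R(r;p)=\sum_e p_eR(r,e)$, omitting terms with $p_e=0$, and $G(p)=R(p;p)$. The rule is *proper* if $R(r;p)\le G(p)$, and *strictly proper* if equality forces $r=p$. Throughout, $R$ is proper, $G$ is continuous, and $|G|\le L$ for an integer $L\ge1$. Hence $R\le L$, and reports of full support have finite scores.

The *standard rules* are the log rule $\ln r_e$, the quadratic rule $2r_e-\|r\|_2^2$, and the spherical rule $r_e/\|r\|_2$. Their expected scores are the negative entropy $-H(p)$, $\|p\|_2^2$ and $\|p\|_2$.

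### 2.2 The market

The market opens at a forecast $p^0$ of full support. The trader in round $t$ sees the earlier reports, reports $p^t$, and is paid $R(p^t,E)-R(p^{t-1},E)$.

An *$\epsilon$-perfect Bayesian equilibrium* ($\epsilon$-PBE) consists of strategies and beliefs with three properties.

1. At every information set, the mover is within $\epsilon$ of a best response.
2. Beliefs follow Bayes' rule wherever it applies.
3. After each first report, Bob's beliefs about $A$, one for each $b$, come from updating a single full-support distribution on $B=b$, or are a limit of such families.

A PBE is a $0$-PBE. Scores of past reports are ignored when comparing continuations, and a move whose own expected score is $-\infty$ has payoff $-\infty$.

A *reply* of Bob is a tuple of reports $q=(q_b)_{b\in\mathcal B}$. Define
$$g_a(q)=\sum_{e,b}\mu(e,b\mid a)R(q_b,e),\qquad h_a(r)=R(r;p_a).$$
If Alice has type $a$, reports $r$ and meets reply $q$, we call $g_a(q)-h_a(r)$ her *cost*. It is $+\infty$ if $h_a(r)=-\infty$. Up to a constant, her payoff is her expected final score minus this cost. That score is at most $\mathbb E[G(p_{A,B})\mid A=a]$, and she attains the bound if she learns $B$. So if she learns $B$ on the equilibrium path, her gain from any deviation is at most the reduction in her cost.

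### 2.3 The game with commitment

For $x\in\mathbb R_+^{\mathcal A}$, put
$$\lambda_b(x)=\sum_a x_a\mu(b\mid a),\qquad q_b(x)=\frac{\sum_a x_a\mu(\cdot,b\mid a)}{\lambda_b(x)},\qquad F(x)=\sum_b\lambda_b(x)G(q_b(x)),$$
omitting terms with $\lambda_b(x)=0$. For $w\in\Delta(\mathcal A)$, put $p_w=\sum_a w_ap_a$. Properness gives
$$F(x)=\max_q\,x\cdot g(q),\qquad G(p_w)=\max_r\,w\cdot h(r).\tag{1}$$
The function $F$ is continuous, convex and positively homogeneous.

If Alice induces posterior $w$ and reports $p_w$, Bob earns
$$u(w)=F(w)-G(p_w)\ge0.$$
We extend $u$, and other functions on $\Delta(\mathcal A)$, homogeneously to $\mathbb R_+^{\mathcal A}$.

A *scheme* $\pi$ is a finite family of vectors $\pi_s\ge0$ with sum $\bar\mu$, where $\pi_{s,a}=\Pr[S=s,A=a]$. Signal $s$ induces the posterior $w_s=\pi_s/\|\pi_s\|_1$. As in [1], the game with commitment asks Alice to minimize $u(\pi)=\sum_su(\pi_s)$. The minimum, OPT, is attained and equals the convex envelope of $u$ at $\bar\mu$ [2, 13]. A scheme is *$\epsilon$-optimal* if $u(\pi)\le\mathrm{OPT}+\epsilon$.

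### 2.4 Computation

Our algorithms evaluate $G$ at rational points and $R$ at rational reports of full support. We assume that $j$ bits of these values can be obtained in time polynomial in $j$ and the length of the argument.

**Fact 1** ([11, Chapter 4]). *Suppose a convex function on an explicit rational polytope can be evaluated in this sense and is bounded in absolute value by a given number. Then a rational point of the polytope with value within $2^{-j}$ of the minimum can be found in time polynomial in $j$ and the input length.*

**Fact 2.** *For a standard rule and $\epsilon\in(0,1)$, there is a grid of $(|\mathcal E|/\epsilon)^{O(|\mathcal E|)}$ full-support rational reports and an efficient rounding $r\mapsto\hat r$ into it, such that $R(\hat r,e)\ge R(r,e)-\epsilon$ for all $e$.*

*Proof.* Round each coordinate up to a positive multiple of $\eta$ and normalize. Then $\hat r_e\ge r_e/(1+\eta|\mathcal E|)$, which handles the log rule. Also $\|\hat r-r\|_1\le2\eta|\mathcal E|$, and the other two rules are $\mathrm{poly}(|\mathcal E|)$-Lipschitz. Take $\eta=\epsilon/\mathrm{poly}(|\mathcal E|)$. ∎

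## 3 Exact Equivalence with and without Commitment

In this section $R$ is strictly proper and continuous as a map into $[-\infty,\infty)$. This includes the standard rules. For $x>0$, the vector $g(q(x))$ is a subgradient of $F$ by (1), and it is continuous in $x$. Hence $\nabla F(x)=g(q(x))$.

The following lemma gives Bob one belief that deters all of Alice's types at once.

**Lemma 1.** *Let $c\in\mathbb R^{\mathcal A}$ satisfy $c\cdot w\le F(w)$ on $\Delta(\mathcal A)$, and let $\tau>0$. If $w$ minimizes $F(w)-c\cdot w-\tau\sum_a\mu_a\ln w_a$ over $\Delta(\mathcal A)$, then $g_a(q(w))\ge c_a-\tau$ for all $a$.*

*Proof.* The minimizer has full support, so for some multiplier $\kappa$,
$$g_a(q(w))-c_a-\tau\mu_a/w_a=\kappa\quad\text{for all }a.\tag{2}$$
Averaging with weights $w_a$ gives $\kappa=F(w)-c\cdot w-\tau\ge-\tau$. ∎

Say that Alice *plays* $\pi$ if she privately draws $s$ from $\pi$ and reports $p_{w_s}$.

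**Theorem 1.** *Let $\pi^*$ be any optimal scheme.*

*(a) Suppose that, for each signal $s$, the forecasts $q_b(w_s)$ with $\lambda_b(w_s)>0$ are distinct. Then Alice plays $\pi^*$ in an exact PBE. The same holds without this condition if $B$ is announced after round 2.*

*(b) In all cases and for every $\epsilon>0$, there is an $\epsilon$-PBE in which Alice plays exactly $\pi^*$ and the final report is $p_{A,B}$.*

*Proof.* A supporting hyperplane of the convex envelope of $u$ at the relative interior point $\bar\mu$ gives a vector $v$ with $v\cdot w\le u(w)$ for all $w$, and $v\cdot\bar\mu=\mathrm{OPT}$. It follows that $v\cdot w_s=u(w_s)$ for each signal of $\pi^*$.

Fix a report $r$, and take full-support reports $r^j\to r$. By (1), the vector $c=v+h(r^j)$ satisfies the hypothesis of Lemma 1. Apply the lemma with $\tau=1/j$ to obtain $w^j$, and pass to a subsequence on which Bob's conditional beliefs converge. The truthful reply $q^r$ for the limiting beliefs satisfies
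$$g_a(q^r)\ge v_a+h_a(r)\quad\text{for all }a.\tag{3}$$
The pairs of a report and an admissible family of beliefs satisfying (3) form a compact set, so the choice can be made measurably in $r$.

Now let $r=p_{w_s}$. Averaging (3) under $w_s$ gives $w_s\cdot g(q^r)\ge F(w_s)$. By (1), equality holds in (3) on the support of $w_s$. By strict properness, $q^r_b=q_b(w_s)$ whenever $\lambda_b(w_s)>0$.

This holds for every signal with report $r$. Hence $q^r$ is truthful for the posterior $w$ of $A$ given $r$. At such a report, redefine Bob's beliefs using the sequence $(1-1/j)w+w^j/j$. This gives the Bayesian beliefs when $\lambda_b(w)>0$ and leaves the others unchanged, so $q^r$ remains truthful.

Let Alice report her belief in round 3. Type $a$ has cost $v_a$ on the path, and by (3) at least $v_a$ after any deviation. Under either condition in (a) she learns $B$ on the path. This proves (a).

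For (b), perturb each of the finitely many on-path replies so that its entries are distinct. By continuity, we can do so while changing each finite score by at most $\epsilon/2$. Scores equal to $-\infty$ cannot decrease. Bob loses at most $\epsilon/2$. Alice learns $B$ and has cost at most $v_a+\epsilon/2$, while every deviation costs at least $v_a-\epsilon/2$. ∎

**Example 1.** The condition in (a) cannot be dropped. Let $A$ be a uniform sign and $B$ an independent fair bit. Let $E=A$ if $B=1$, and let $E$ be an independent uniform sign otherwise. Identify a report with its mean $r$, so that the quadratic score is $2re-r^2$ up to an affine change.

Revealing nothing is optimal, with $\mathrm{OPT}=0$. If Alice plays this scheme in a PBE, Bob always reports $0$ and she earns $1/4$. Suppose she reports $r=1/4$ instead, and let $y$ be Bob's reply when $B=1$. If $y=0$, type $+1$ earns $1/4+r-r^2$. If $y\ne0$, she learns $B$, and her types earn $1/2-r^2+y^2/2$ on average. In both cases some type gains.

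**Remark 1.** When $B$ is announced, there is a converse. Let $V$ be the total payoff when the last report is $p_{A,B}$. Alice can guarantee $V-\mathrm{OPT}$, so Bob earns at most $\mathrm{OPT}+\epsilon$ in any $\epsilon$-Bayes-Nash equilibrium. If her first report, viewed as a signal, is the scheme $\pi$, then he can earn at least $u(\pi)$. Hence $\pi$ is $2\epsilon$-optimal.

## 4 ABA Game with Commitment as a Convex Program

### 4.1 The reduction

**Lemma 2.** *Let $f_1,\dots,f_k$ be continuous convex functions on $\Delta(\mathcal A)$ with $u\le\min_if_i\le u+\epsilon$. Then the convex program*
$$\min\ \sum_if_i(x_i)\quad\text{subject to}\quad\sum_ix_i=\bar\mu,\quad x_i\in\mathbb R_+^{\mathcal A}\tag{4}$$
*has value at most $\mathrm{OPT}+\epsilon$. Every feasible point is a scheme under which Bob earns at most the objective value.*

*Proof.* The second claim follows from $u\le f_i$. For the first, assign each signal $s$ of an optimal scheme to an index minimizing $f_i(w_s)$. Let $x_i$ be the sum of the vectors $\pi_s$ assigned to $i$. The homogeneous extension of $f_i$ is convex and hence subadditive, so
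$$\sum_if_i(x_i)\le\sum_s\min_if_i(\pi_s)\le\mathrm{OPT}+\epsilon.\qquad∎$$

**Definition 1.** An *$\epsilon$-menu* is a finite set $\mathcal M$ of full-support rational reports with $\max_{r\in\mathcal M}R(r;p)\ge G(p)-\epsilon$ for all $p\in P$.

A menu has to cover Alice's forecasts only. Bob's forecasts may lie far outside $P$.

**Theorem 2.** *Given an $\epsilon$-menu, an $(\epsilon+2^{-j})$-optimal scheme can be computed in time polynomial in $N$, $j$, $\log L$ and the length of the menu.*

*For a standard rule, a $5\epsilon$-PBE of the market can be computed in time polynomial in $N$, $\log(1/\epsilon)$ and the length of the menu. Bob's reply to any unexpected report is computed within the same bound.*

*Proof.* For $r\in\mathcal M$, let $f_r(w)=F(w)-w\cdot h(r)$. These functions are convex, and $f_r(w)-u(w)=G(p_w)-R(r;p_w)$. Lemma 2 and Fact 1 give the scheme. For the equilibrium, we add a logarithmic barrier to (4) and pass its multipliers to Lemma 1. The details are in Appendix A. ∎

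### 4.2 Piecewise linear scores

**Theorem 3.** *Let $G(p)=\max_{i\in[k]}\sum_ep_eU(i,e)$ for a given rational matrix $U$. An optimal scheme with at most $k$ signals can be computed exactly in time polynomial in $N$ and the length of $U$.*

*Proof.* Apply Lemma 2 with $\epsilon=0$ and $f_i(w)=F(w)-\sum_ep_w(e)U(i,e)$. Program (4) becomes
$$\begin{aligned}
\min\quad&\sum_{i,b}z_{i,b}-\sum_{i,a,e}x_{i,a}\,\mu(e\mid a)\,U(i,e)\\
\text{s.t.}\quad&z_{i,b}\ge\sum_{a,e}x_{i,a}\,\mu(e,b\mid a)\,U(j,e)&&\text{for all }i,j\in[k],\ b\in\mathcal B,\\
&\sum_ix_i=\bar\mu,\qquad x\ge0.
\end{aligned}$$
This is a linear program of polynomial size. ∎

Comparing its value with $\sum_a\mu_au(\mathbf 1_a)$ and $u(\bar\mu)$, where $\mathbf 1_a$ is the point mass at $a$, also removes the exponential dependence from the substitutes test of [1].

**Corollary 1.** *For piecewise linear $G$, one can decide in polynomial time whether full revelation is optimal and whether no revelation is optimal.*

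## 5 Approximation Schemes for Different Parameter Regimes

### 5.1 Constant dimension of Alice's forecasts

**Theorem 4.** *Let $\epsilon,\rho\in(0,1/2)$ be given such that $\|p-p'\|_1\le\rho$ implies $|G(p)-G(p')|\le\epsilon/8$. An $\epsilon$-optimal scheme can be computed in time*
$$\big(NL\,\epsilon^{-1}\log\rho^{-1}\big)^{O(d+1)}.$$

Thus there is an FPTAS if *either* $|\mathcal A|$ *or* $|\mathcal E|$ is constant, as long as $L$ and $\log(1/\rho)$ are polynomially bounded. The local Hölder condition of [1] makes $1/\rho$ itself polynomially bounded.

*Proof.* We build a menu from a geometric grid, as is done for Pareto sets in [19]. Put
$$m=d+2,\qquad\eta=\frac{\epsilon}{8L},\qquad\theta=\frac{\min(\rho,\eta)}{2m},\qquad\Gamma=\{\theta(1+\eta)^j:j\ge0\}\cap(0,2].$$
The menu consists of all reports $\sum_i\gamma_iz_i/\sum_i\gamma_i$ in which $\gamma\in\Gamma^m$, the points $z_1,\dots,z_{m-1}$ are among the $p_a$, and $z_m$ is uniform. It has at most $|\mathcal A|^{d+1}|\Gamma|^{d+2}$ members, and $|\Gamma|=O(\eta^{-1}\log\theta^{-1})$.

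Let $p\in P$. By Carathéodory's theorem, $p=\sum_it_iz_i$ is a convex combination of such points, with $t_m=0$. Put $t_i'=\max(t_i,\theta)$, and let $\gamma_i$ be the least element of $\Gamma$ that is at least $t'_i$. Define
$$T'=\sum_it_i',\qquad T=\sum_i\gamma_i,\qquad p'=\frac1{T'}\sum_it_i'z_i,\qquad r=\frac1T\sum_i\gamma_iz_i.$$
Then $1\le T'\le T\le(1+\eta)(1+m\theta)\le1+2\eta$. We make three comparisons.

- We have $\|p'-p\|_1\le2m\theta\le\rho$, so $G(p')\ge G(p)-\epsilon/8$.
- Coordinatewise, $p'\ge r/(1+\eta)$. So $p'=(r+\eta z)/(1+\eta)$ for a distribution $z$, and convexity gives $G(r)\ge G(p')-2L\eta$.
- Coordinatewise, $Tr\ge p$. So $Tr=p+(T-1)z'$ for a distribution $z'$, and
$$R(r;p)=TG(r)-(T-1)R(r;z')\ge G(r)-4L\eta.$$

Hence we have a $(7\epsilon/8)$-menu, and Theorem 2 applies. ∎

### 5.2 No constant parameter

**Theorem 5.** *On arbitrary instances, an $\epsilon$-optimal scheme and an $\epsilon$-PBE can be computed in time $|\mathcal E|^{O(1/\epsilon)}\mathrm{poly}(N)$ for the quadratic rule, and in time $|\mathcal E|^{O(1/\epsilon^2)}\mathrm{poly}(N)$ for the spherical rule.*

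*Proof.* We use Maurey's sampling argument (see [3]). Let $z$ be uniform on $\mathcal E$, and consider the reports
$$r=\frac{z+\mathbf 1_{e_1}+\dots+\mathbf 1_{e_K}}{K+1}.$$
There are at most $|\mathcal E|^K$ of them. If the $e_i$ are independent samples from $p$, then
$$\mathbb E\|r-p\|_2^2\le\frac{K+\|z-p\|_2^2}{(K+1)^2}\le\frac1{K+1}.$$

For the quadratic rule, $G(p)-R(r;p)=\|r-p\|_2^2$. For the spherical rule, $R(r;p)$ is the length of the projection of $p$ onto the line spanned by $r$, so $G(p)-R(r;p)\le\|r-p\|_2$. We get an $(\epsilon/5)$-menu with $K=O(1/\epsilon)$ and $K=O(1/\epsilon^2)$, respectively. Apply Theorem 2. ∎

### 5.3 Constant number of Bob's signals

**Theorem 6.** *For the log and quadratic rules, an $\epsilon$-optimal scheme can be computed in time $(N/\epsilon)^{O(|\mathcal B|)}$.*

*Proof.* For the log rule, $u(w)$ is the mutual information of $E$ and $B$ under posterior $w$. Exchange the roles of $E$ and $B$ and apply Theorem 4.

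For the quadratic rule, let $\eta=\epsilon/4$, and let $\nu$ range over a grid of spacing $\eta/|\mathcal B|$ in $[0,1]^{\mathcal B}$. Define
$$f_\nu(w)=(1+\eta)F(w)-\|p_w\|_2^2+(1+1/\eta)\,|\mathcal B|\,\|\lambda(w)-\nu\|_2^2.$$
Since $0\le F\le1$, we have $u\le\min_\nu f_\nu\le u+3\eta$.

It remains to check convexity. Differentiate along a line in the relative interior of $\Delta(\mathcal A)$, writing dots for derivatives. Both $\lambda_b$ and $\lambda_bq_b$ are affine, which gives $\ddot F=2\sum_b\lambda_b\|\dot q_b\|_2^2$. Also $\dot p_w=\sum_b\lambda_b\dot q_b+\sum_b\dot\lambda_bq_b$. Jensen's inequality and Cauchy–Schwarz then give
$$\|\dot p_w\|_2^2\le(1+\eta)\sum_b\lambda_b\|\dot q_b\|_2^2+(1+1/\eta)\,|\mathcal B|\,\|\dot\lambda\|_2^2.$$
This says that $\ddot f_\nu\ge0$. Apply Lemma 2 and Fact 1. ∎

### 5.4 Constant number of rounds

**Theorem 7.** *Fix a standard rule, $|\mathcal E|$, and $T\ge2$. If Alice and Bob alternate for $T$ rounds, an $\epsilon$-Bayes-Nash equilibrium can be computed in time $\mathrm{poly}(N,1/\epsilon)$.*

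*Proof.* Take the grid of Fact 2 with error $\delta$. Consider the finite game in which the first $T-1$ reports lie on the grid and the last is automatically $p_{A,B}$. This game is constant-sum, has perfect recall, and has polynomial size. Such games are solved in polynomial time by the sequence-form linear program [14]. We solve it with payoffs rounded to within $\delta$.

In the market, each trader follows this solution, reading an opponent's off-grid report $r$ as $\hat r$. The trader in round $T-1$ perturbs the report so that distinct pairs of a grid report and a private signal give distinct reports, changing each score by at most $\delta$. The last trader decodes the signal and reports $p_{A,B}$, or reports arbitrarily if decoding fails. Payoffs are within $O(\delta)$ of those in the finite game.

A trader can simulate any market deviation in the finite game by rounding her off-grid reports. The opponent's grid reports are unchanged, and each of her scores before round $T$ falls by at most $\delta$. In round $T$, no report has a higher expected score than $p_{A,B}$, and that round does not affect the other trader's payoff. So no deviation gains more than $O(T\delta)$. Take $\delta=\Theta(\epsilon/T)$. ∎

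## 6 Intractability

### 6.1 Exact optimization

**Theorem 8.** *Fix any strictly proper rule for each number of outcomes. Deciding whether $\mathrm{OPT}=0$ is NP-hard under Turing reductions. So is approximating OPT within any multiplicative factor.*

*Proof.* A symmetric matrix is *completely positive* if it is a sum of matrices $yy^\top$ with $y\ge0$. Deciding this for rational matrices is NP-hard [8]. We may assume that the given matrix $C$ is nonnegative with entries summing to one.

Draw $(E,B)$ from $C$, and let $A$ be the unordered pair $\{E,B\}$. Schemes correspond exactly to decompositions $C=\sum_sC_s$ into symmetric nonnegative matrices. By strict properness, signal $s$ gives Bob zero profit exactly when $E$ and $B$ are independent given $s$. This means that $C_s=yy^\top$ for some $y\ge0$. ∎

Even for a binary event, Theorem 4 cannot be improved to logarithmic dependence on the error.

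**Theorem 9.** *Fix a standard rule and $|\mathcal E|=2$. Unless $\mathrm P=\mathrm{NP}$, no algorithm finds an $\epsilon$-optimal scheme in time $\mathrm{poly}(N,\log(1/\epsilon))$.*

The proof, in Appendix B, encodes PARTITION in a quadratic form with one negative direction and realizes that form as Bob's profit.

### 6.2 Approximation

The *satisfiability hypothesis* (SH; see [17]) says that for no $c>0$ can 3SAT with $M$ clauses be decided in time $2^{O(M^{1-c})}$.

**Theorem 10.**

*(a) For the log rule and every constant $C$, finding a $C$-optimal scheme is NP-hard.*

*(b) Unless $\mathrm P=\mathrm{NP}$, there is no FPTAS for the quadratic rule, and none for the spherical rule even with $|\mathcal B|=2$.*

*(c) Assume SH and fix $c\in(0,1)$. An $\epsilon$-optimal scheme cannot be found in time $N^{O(\epsilon^{-1+c})}$ for the quadratic rule, in time $N^{O(\epsilon^{-2+c})}$ for the spherical rule, or in time $(N/\epsilon)^{O((d+1)^{1-c})}$ for any standard rule.*

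We use Dinur's nearly linear PCP [9], composed with the linear-size gap reductions to bounded-degree 3-coloring [18, 21].

**Fact 3.** *There are constants $D\ge3$ and $\gamma>0$ and a polynomial-time reduction from 3SAT with $M$ clauses to $D$-regular loopless multigraphs on $n\le M\,\mathrm{polylog}\,M$ vertices, with the following property. Satisfiable formulas give 3-colorable graphs. For unsatisfiable formulas, every 3-coloring leaves at least a $\gamma$ fraction of the edges monochromatic.*

To obtain regularity from bounded degree, take two copies of the graph and join each vertex to its copy by enough parallel edges. This preserves 3-colorability and changes the gap by a constant factor.

Let the graph have $m=Dn/2$ edges. Alice observes a uniformly random edge $X$, together with a uniformly random assignment of distinct colors to its endpoints. Let $Y$ be a random endpoint of $X$ paired with its color.

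Under a posterior $w$, let $x$ and $y$ be the laws of $X$ and $Y$. Let $t_v=\frac12\sum_{f\ni v}x_f$ be the vertex marginal of $y$. Define
$$\xi=\sum_f|x_f-1/m|,\qquad\zeta_v=t_v-\max_iy_{v,i},\qquad\zeta=\sum_v\zeta_v,$$
$$\Xi=m\|x\|_2^2,\qquad K=\ln m-H(x).$$
Call $w$ *ideal* if $x$ is uniform and $y$ is uniform on $n$ points.

**Lemma 3.** *Every posterior satisfies*
$$\Xi\ge1+\xi^2,\qquad n\|y\|_2^2\le\Xi-\zeta^2,\qquad K\ge\xi^2/2,\qquad H(y)\ge\ln n-K+\zeta.$$
*In the satisfiable case, some scheme has only ideal posteriors. In the unsatisfiable case, every posterior has $\max(\xi,\zeta)\ge\gamma_0:=2\gamma/5$.*

*Proof.* The first inequality is Cauchy–Schwarz, and the third is Pinsker's inequality. For the second, sum
$$\sum_iy_{v,i}^2\le t_v(t_v-\zeta_v)\le t_v^2-\zeta_v^2\le\frac D4\sum_{f\ni v}x_f^2-\zeta_v^2$$
over $v$, and use $n\sum_v\zeta_v^2\ge\zeta^2$.

For the fourth, data processing gives $\ln n-H(t)\le K$. Every distribution $z$ has $H(z)\ge1-\max_iz_i$, so the entropy of the color given the vertex is at least $\zeta$.

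Given a proper coloring, permute its colors uniformly at random and then choose a uniform edge. This generates the prior on $A$. Taking the permutation as the signal gives ideal posteriors.

In the unsatisfiable case, give each vertex its most likely color under $y$. The edge $X$ is monochromatic with probability at least $\gamma-\xi/2$. When it is, Alice's colors disagree with this coloring at some endpoint, an event of probability at most $2\zeta$. Hence $\xi/2+2\zeta\ge\gamma$. ∎

*Proof of Theorem 10.* In each construction below, $u$ has the same explicit value $u_0$ at all ideal posteriors. So $\mathrm{OPT}\le u_0$ in the satisfiable case. We bound $u(w)-u_0$ from below, for every $w$, in the unsatisfiable case.

*Log and quadratic rules.* Identify the edges with $\mathbb Z_m$, and put $\delta=1/D$. With probability $\delta$, let $E=B=Y$. Otherwise let $B$ be uniform in $\mathbb Z_m$ and $E=B+X$. The two branches use disjoint symbols.

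For the log rule, $u(w)$ is a constant plus $\delta H(y)+(1-\delta)K$. By Lemma 3,
$$u(w)-u_0\ge\delta\zeta+(1-2\delta)K\ge\delta\zeta+\xi^2/6=\Omega(1).$$
For the quadratic rule,
$$u(w)=\delta+(1-\delta)\|x\|_2^2-\delta^2\|y\|_2^2-(1-\delta)^2/m.$$
Since $\delta^2m/n=\delta/2$, Lemma 3 gives
$$m\,(u(w)-u_0)\ge(1-3\delta/2)(\Xi-1)+\delta\zeta^2/2\ge(\xi^2+\delta\zeta^2)/2=\Omega(1).$$

*Spherical rule.* Let $B$ be an independent fair bit. With probability $1/2$ let $E=Y$, and otherwise let $E=(X,B)$. Put $\phi(z)=\sqrt{z+1}-\sqrt{z+1/2}$, which is positive and strictly decreasing. Then
$$u(w)=\tfrac12\sqrt{\|y\|_2^2+\|x\|_2^2}-\tfrac12\sqrt{\|y\|_2^2+\tfrac12\|x\|_2^2}\ \ge\ \frac{\sqrt\Xi}{2\sqrt m}\;\phi\!\left(\frac D2\Big(1-\frac{\zeta^2}{\Xi}\Big)\right),$$
while $u_0=\phi(D/2)/(2\sqrt m)$. By Lemma 3, either $\Xi\ge1+\gamma_0^2$, or both $\Xi\le2$ and $\zeta\ge\gamma_0$. In either case $u(w)-u_0=\Omega(m^{-1/2})$.

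*Consequences.* The three gaps are $\Omega(1)$, $\Omega(1/n)$ and $\Omega(1/\sqrt n)$, on instances with $N=\mathrm{poly}(n)$ and $d=O(n)$. Evaluating a scheme that is optimal to within a third of the gap decides satisfiability. This proves (b). Each running time in (c) would decide satisfiability in time $2^{O(n^{1-c/2}\log n)}$, contradicting SH.

For (a), we show that OPT is additive over independent instances, using the chain-rule argument known for squashed entanglement [7]. For any signal $S$ generated from $(A_1,A_2)$,
$$I(E_1E_2;B_1B_2\mid S)\ge I(E_1;B_1\mid S)+I(E_2;B_2\mid S,E_1).$$
Given $A_1$, the signal $S$ is independent of $(E_1,B_1)$. Given $A_2$, the signal $(S,E_1)$ is independent of $(E_2,B_2)$. So the right side is at least $\mathrm{OPT}_1+\mathrm{OPT}_2$, and a product of optimal schemes attains this value. A constant number of independent copies therefore raises the gap above $3C$, at polynomial cost in size. ∎

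## 7 Conclusion and Directions

A bounded number of outcomes suffices to approximate optimal play efficiently, however many signals the traders have. A bounded number of signals for Bob suffices for the log and quadratic rules, but not in general. With no restriction, the quadratic rule admits a PTAS, while the log rule is hard for every constant error.

Our lower bounds concern optimal commitment and, by Remark 1, equilibria of markets in which Bob's signal is announced. Without the announcement there can be other equilibria in which Alice never learns his signal, and we have not shown that these are hard to find. For longer markets, Theorem 7 does not give perfection off the path, and its running time is exponential in $T$. Removing these limitations, and allowing three or more repeat traders, remain open.

## Appendix A. Omitted Proof from Section 4

We prove the equilibrium statement of Theorem 2, assuming $\epsilon<1$.

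**On the path.** Put $\tau=\epsilon/|\mathcal M|$, and let $x$ minimize
$$\sum_{r\in\mathcal M}\Big(F(x_r)-x_r\cdot h(r)-\tau\sum_a\mu_a\ln x_{r,a}\Big)\quad\text{subject to}\quad\sum_rx_r=\bar\mu.$$
All coordinates of $x$ are positive, so there are multipliers $v_a$ with
$$g_a(q(x_r))-h_a(r)=v_a+\tau\mu_a/x_{r,a}.\tag{5}$$
Type $a$ reports $r$ with probability $x_{r,a}/\mu_a$, and Bob gives the Bayesian reply $q(x_r)$. By (5), her expected cost is $v_a+\epsilon$, and every report on the menu costs at least $v_a$.

**Off the path.** For any posterior $w$, average (5) under $w$, using the best menu report for $p_w$. With (1), this gives $v\cdot w\le u(w)+\epsilon$.

For $r\notin\mathcal M$, take $\hat r$ from Fact 2 and put $c_a=v_a+h_a(\hat r)-\epsilon$. Then $c\cdot w\le F(w)$ for all $w$. Lemma 1, with parameter $\epsilon$, supplies a full-support belief whose truthful reply $q$ satisfies
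$$g_a(q)\ge v_a+h_a(r)-3\epsilon.$$
So no type can reduce her cost by more than $4\epsilon$.

**Precision.** Let $\Lambda$ bound $L$ and all $|h_a(r)|$ for menu and grid reports. It is polynomially bounded. Equation (5) gives $v_a\le2\Lambda$. Alice's overall expected cost, $v\cdot\bar\mu+\epsilon$, is at least $u(x)\ge0$. Hence $v_a\ge-(2\Lambda+1)/\mu_a$.

It follows from (5) that every $x_{r,a}$ is at least $2^{-\mathrm{poly}}$. The same holds for the coordinates of the off-path minimizers, by (2) and $\kappa\ge-\epsilon$. We may therefore restrict both programs to polytopes on which all coordinates are at least $2^{-\mathrm{poly}}$.

On these polytopes, the objectives are bounded and strongly convex with modulus at least $\tau\min_a\mu_a$. For a standard rule, the map $x\mapsto g(q(x))$ is $2^{\mathrm{poly}}$-Lipschitz there. Strong convexity also makes the off-path minimizer $2^{\mathrm{poly}}$-Lipschitz in $c$. Thus Fact 1 computes $x$, $v$ and the off-path beliefs to any polynomial number of bits. Choose the precision so that Alice's possible saving grows by at most $\epsilon/2$, with Bob updating on the rational scheme actually used.

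Finally, make the entries of each on-path reply distinct by mixing them, with exponentially small weight, with suitable reports. These can be chosen greedily from any $|\mathcal B|$ distinct candidates. Take the weight small enough that finite scores change by at most $\epsilon/4$. Alice reports her belief in round 3, and she now learns $B$ on the path. Her gain from deviating is at most $5\epsilon$, and Bob's is at most $\epsilon/4$ at every information set. ∎

## Appendix B. Omitted Proof from Section 6

We prove Theorem 9. The construction uses a deformed cube in the style of Klee and Minty. Hardness of minimizing a quadratic with one negative direction is due to Pardalos and Vavasis [20]. Here we also need the minimizers to average to a known prior.

Let positive integers $t_1,\dots,t_n$ be an instance of PARTITION, which asks for signs $z_i$ with $\sum_it_iz_i=0$. Put $\theta=1/(8\sum_it_i)$.

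**Step 1: a quadratic on the simplex.** For $y\in\mathbb R^{2n}$, with $y_0=0$, define the slacks
$$s_0^\pm=\tfrac14\pm\sum_{i=1}^nt_iy_{2i},\qquad s_i^\pm=1+\theta y_{i-1}\pm y_i\quad(1\le i\le2n),$$
and put
$$\psi(y)=\sum_{i=1}^{2n}\theta^{2(2n-i)}s_i^+s_i^-.$$
The quadratic terms telescope, so $\psi(y)$ is an affine function minus $y_{2n}^2$.

Let $\mathcal A$ have one element for each slack and one extra element. Put $\kappa=1/(8n)$. Define $\iota(y)\in\mathbb R^{\mathcal A}$ to have coordinates $\kappa s_i^\pm$, with the extra coordinate making the sum one. If all slacks are nonnegative, then $|y_i|\le2$ by induction, the slacks sum to at most $6n$, and $\iota(y)\in\Delta(\mathcal A)$. The prior is $\bar\mu=\iota(0)$.

The linear map $y_i(w)=(w_{i,+}-w_{i,-})/(2\kappa)$ is a left inverse of $\iota$. For $w\in\Delta(\mathcal A)$ and $i\ge1$, it satisfies $|s_i^\pm(y(w))|\le6n$. Put $\xi=\theta^{4n}/(24n^2)$ and $m=|\mathcal A|$. Choose an integer $J$ of polynomial length with $2J^2\kappa^2\xi^2/m\ge72n^3+1$, and define
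$$Q(w)=\psi(y(w))+\frac{2J^2}m\,\|w-\iota(y(w))\|_2^2.$$

**Step 2: if a partition exists, some scheme has $Q=0$ at every posterior.** Let $z$ be a solution. Put $\sigma_{2i}=\sigma z_i$ for one uniform sign $\sigma$, and let the odd-indexed $\sigma_i$ be further independent uniform signs. Define $y_i=\sigma_i(1+\theta y_{i-1})$.

One slack in each pair with $i\ge1$ vanishes, and the other is positive. Since $|y_i-\sigma_i|\le2\theta$, we also have $s_0^\pm\ge0$. Thus $\iota(y)$ is a posterior with $Q(\iota(y))=0$.

Moreover, $y_i=\sum_{j\le i}\theta^{i-j}\sigma_j\cdots\sigma_i$. Each product contains an odd index or consists of a single even index, so it has mean zero. The posteriors therefore average to $\iota(0)=\bar\mu$.

**Step 3: otherwise, $Q\ge\theta^{4n}/2$ everywhere.** We always have $\psi(y(w))\ge-72n^3$. So if $\|w-\iota(y(w))\|_2\ge\kappa\xi$, then $Q(w)\ge1$. In the remaining case, all slacks of $y=y(w)$ are at least $-\xi$.

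Suppose that $\min(s_i^+,s_i^-)<\theta$ for every $i\ge1$. This minimum equals $1+\theta y_{i-1}-|y_i|$, so induction gives $\big||y_i|-1\big|\le3\theta$. Then
$$\Big|\sum_it_i\,\mathrm{sign}(y_{2i})\Big|\le\tfrac14+\xi+\tfrac38<1,$$
and these signs form a partition, a contradiction.

So both slacks in some pair with $i\ge1$ are at least $\theta$. That pair contributes at least $\theta^{4n}$ to $\psi$, and each other pair contributes at least $-6n\xi$. Hence $Q(w)\ge\theta^{4n}-12n^2\xi=\theta^{4n}/2$.

**Step 4: the market.** Affine functions on the simplex are linear. So there are rational vectors $c_0,\dots,c_m$ of polynomial length with
$$Q(w)=\text{(affine)}+\frac2m\sum_{j=1}^m(c_j\cdot w)^2-(c_0\cdot w)^2.$$
Let $C\ge1$ bound their entries in absolute value, and let $0<\eta\le1/(4C)$. Given $A=a$, generate $(E,B)$ as follows.

- With probability $1/2$, let $E=1$ with probability $\frac12+\eta c_{0,a}$, and set $B=E$.
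- Otherwise, draw $B=(j,\sigma)$ uniformly from $[m]\times\{\pm1\}$, and let $E=1$ with probability $\frac12+\sigma\eta c_{j,a}$.

View $G$ as a function of $\Pr[E=1]$. It is smooth on $[1/4,3/4]$, and $G''(1/2)>0$. The first branch contributes an affine function to $F$. Taylor's theorem gives
$$\begin{aligned}
u(w)&=\text{(affine)}+\frac1{4m}\sum_{j,\sigma}G\big(\tfrac12+\sigma\eta\,c_j\cdot w\big)-G\big(\tfrac12+\tfrac\eta2\,c_0\cdot w\big)\\
&=\text{(affine)}+\frac{G''(1/2)\,\eta^2}8\,Q(w)+O(\eta^3C^3).
\end{aligned}$$
An affine function has the same expectation under every scheme.

Take $\eta=\beta\theta^{4n}/C^3$ and $\epsilon=\beta\eta^2\theta^{4n}$ for a sufficiently small rational constant $\beta>0$. Both have polynomial length. By Steps 2 and 3, an $\epsilon$-optimal scheme has $\mathbb E\,Q(w_S)<\theta^{4n}/4$ if a partition exists, and $\mathbb E\,Q(w_S)\ge\theta^{4n}/2$ otherwise. Evaluating this expectation decides PARTITION. ∎
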